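\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}

\def\Z{{\mathbb{Z}}}
\def\K{{\mathbb{K}}}
\def\F{{\mathbb{F}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{char}

\numberwithin{equation}{section}
\newcommand{\owari}{\hfill$\square$}

\theoremstyle{break}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{define}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{Question}[theorem]{Question}

\title{Quadratic logarithmic derivations and free arrangements with low exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

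\begin{document}

\maketitle

\begin{abstract}
We determine the degree two part of the logarithmic derivation module of every hyperplane arrangement, over every field. A $3$-connected arrangement has a quadratic derivation that is not a multiple of the Euler derivation if and only if its matroid is graphic (binary in characteristic two), and this derivation is essentially unique. In general, the number of such derivations is given by a closed formula in the $2$-sum decomposition of the matroid. This answers a question of Toh\u{a}neanu, who treated rank three. We then prove his conjecture on free arrangements with low exponents in a stronger form: a free arrangement with at most one exponent larger than two is supersolvable. We also show that free arrangements with exponents at most three are inductively free, and that the degree three part of the module is not combinatorial.
\end{abstract}

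\section{Introduction}

We begin with the notation needed for the statements; further definitions are given in \S2. Throughout, $\K$ is an arbitrary field, $V=\K^\ell$ and $S=\Sym(V^*)=\K[x_1,\ldots,x_\ell]$. An \textbf{arrangement} $\A$ is a finite set of linear hyperplanes $H=\ker\alpha_H$ in $V$. Unless we say otherwise, the forms $\alpha_H$ span $V^*$. They define a simple matroid $M(\A)$, which carries the same information as the intersection lattice. The \textbf{logarithmic derivation module}
$$
D(\A):=\{\theta\in\Der S \mid \theta(\alpha_H)\in S\alpha_H \mbox{ for all } H\in\A\}
$$
is graded by the degree of the polynomials $\theta(x_i)$, and contains the Euler derivation $\theta_E=\sum_i x_i\partial_{x_i}$. If it is a free module, then $\A$ is called \textbf{free}, and the degrees of a homogeneous basis form its \textbf{exponents} $\exp(\A)$.

The degree one part of $D(\A)$ is classical. Its dimension is the number of irreducible factors of $\A$, that is, of connected components of $M(\A)$. This article is about the next degree. For an irreducible arrangement put
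$$
q(\A):=\dim_\K D(\A)_2/S_1\theta_E .
$$
This is the number of minimal generators of $D(\A)$ of degree two. When $\ch\K\nmid|\A|$, it is also the number of independent quadratic relations among the partial derivatives of $Q(\A):=\prod_H\alpha_H$.

Toh\u{a}neanu classified the arrangements of rank three with $q(\A)>0$ in \cite{To1}, and the case of cubic derivations in rank three was treated in \cite{BT}. He asked about higher rank.

\begin{Question}[\cite{To1}]
Can one classify the arrangements of rank larger than three which have a quadratic minimal logarithmic derivation?
\label{Q}
\end{Question}

In \cite{To2} he proved that a free arrangement whose exponents are all $1$ or $2$ is supersolvable, and he proposed the following.

\begin{conj}[\cite{To2}]
A free arrangement whose exponents consist of $1$'s, $2$'s and exactly one $3$ is supersolvable.
\label{C}
\end{conj}

Conjecture \ref{C} was checked in \cite{To2} in ranks four and five, and for inductively free arrangements. We know of no further progress on either problem, and we settle both. For $\B\subset\A$, let $U_\B\subset V^*$ be the span of the forms $\alpha_H$ with $H\in\B$.

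\begin{define}
(1)\,\, A \textbf{$2$-separation} of $\A$ is a partition $\A=\A_1\sqcup\A_2$ with $|\A_1|,|\A_2|\ge2$ and $\dim(U_{\A_1}\cap U_{\A_2})\le1$. An irreducible arrangement without $2$-separations is called \textbf{$3$-connected}. This is Tutte's notion for $M(\A)$.

(2)\,\, A matroid is of \textbf{quadratic type} over $\K$ if either $\ch\K\neq2$ and it is graphic, or $\ch\K=2$ and it is binary.
\end{define}

The derivation $\sum_i x_i^2\partial_{x_i}$ is well known to be tangent to the hyperplanes $x_i=0$ and $x_i=x_j$. In characteristic two it is the Frobenius derivation, tangent to every hyperplane defined over $\F_2$ (see \cite{Z2}). Our first theorem says that $3$-connected arrangements have no other quadratic derivations.

\begin{theorem}
Let $\A$ be $3$-connected with $|\A|\ge4$. If $M(\A)$ is not of quadratic type, then $q(\A)=0$. If it is of quadratic type, then $q(\A)=1$, and in suitable coordinates
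$$
D(\A)_2=S_1\theta_E\oplus\K\sum_{i=1}^\ell x_i^2\partial_{x_i}.
$$
\label{main}
\end{theorem}

\begin{rem}
When $\ch\K\ne2$, Theorem \ref{main} characterizes the graphic matroids among $3$-connected represented matroids by the solvability of a linear system. A different linear system, which recognizes the graphic matroids among binary ones, was found by Geelen and Gerards in \cite{GG}.
\end{rem}

By a theorem of Cunningham and Edmonds (Theorem \ref{CE}), the matroid of an irreducible arrangement of rank at least two is glued in a canonical way, by $2$-sums, from circuits, cocircuits, and $3$-connected matroids with at least four elements. We call these its \textbf{parts}. The answer to Question \ref{Q} is as follows.

\begin{theorem}
Let $\A$ be irreducible with $\ell\ge2$. Let $g$ be the number of parts of $M(\A)$ which are $3$-connected, have at least four elements and are of quadratic type. Let $k_1,\ldots,k_s$ be the sizes of the parts which are circuits. Then
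$$
q(\A)=g+\sum_{i=1}^s\binom{k_i-1}{2}.
$$
In particular, $\A$ has a quadratic minimal derivation if and only if some part is a circuit or is $3$-connected of quadratic type with at least four elements.
\label{formula}
\end{theorem}

If $\A$ has irreducible factors $\A_1,\ldots,\A_c$, then $\dim D(\A)_2=c\ell+\sum_i q(\A_i)$. So over a fixed field $\dim D(\A)_2$ is always determined by the intersection lattice.

\begin{example}
Let $G$ be obtained from the complete graph $K_4$ by subdividing each edge once, and let $\A$ be its graphic arrangement. The parts are $M(K_4)$ and six circuits of size three. Hence $q(\A)=7$.
\end{example}

We turn to free arrangements. For an irreducible free arrangement, $q(\A)$ is the multiplicity of $2$ in $\exp(\A)$. Thus a single exponent can force $\A$ to be graphic.

\begin{cor}
Let $\A$ be free and $3$-connected with $|\A|\ge4$. Then $2$ occurs at most once in $\exp(\A)$. If $\ch\K\neq2$, then it occurs if and only if $\A$ is linearly isomorphic to the arrangement of a chordal graph.
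\label{chordal}
\end{cor}

This should be compared with the recent theorem of Liang and Wang \cite{LW}, who proved that the matroid of a free arrangement comes from a chordal graph whenever it is regular. Corollary \ref{chordal} does not assume regularity.

We say that $\B\cup\{L,L'\}$ is obtained from $\B$ by \textbf{attaching a triangle} if its rank is $\rank\B+1$, and $L,L'$ are distinct hyperplanes not in $\B$ whose intersection lies in a hyperplane of $\B$. The next theorem proves Conjecture \ref{C}, with no bound on the exceptional exponent.

\begin{theorem}
A free arrangement with at most one exponent larger than two is supersolvable. More precisely, if it is irreducible of rank at least two, then it is obtained by repeatedly attaching triangles to one of the following:
\begin{itemize}
\item[(1)] an arrangement of rank two with at least three hyperplanes,
\item[(2)] the braid arrangement of rank three,
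\item[(3)] the Fano arrangement, when $\ch\K=2$.
\end{itemize}
\label{ss}
\end{theorem}

Two exponents larger than two are too many for supersolvability, see Example \ref{sharp}. However, the following still holds.

\begin{theorem}
A free arrangement whose exponents are at most three is inductively free.
\label{IF}
\end{theorem}

The bound three is optimal, again by Example \ref{sharp}. Finally, we show that Theorem \ref{formula} has no combinatorial analogue in the next degree.

\begin{theorem}
Assume that $\ch\K\neq2$. For $a\in\K\setminus\{0,1\}$, let $\A_a$ be the arrangement of twelve hyperplanes in $\K^4$ defined by
$$
\prod_{i=1}^4 x_i(x_i-x_{i+1})(x_i-x_{i+2}),\qquad \mbox{where } x_{i+4}:=ax_i .
$$
Then $M(\A_a)$ does not depend on $a$, whereas $D(\A_a)_3/S_2\theta_E$ has dimension one if $a=-1$, and is zero otherwise.
\label{cubic}
\end{theorem}

For line arrangements, pairs with the same lattice and minimal degrees $5$ and $6$ go back to Ziegler \cite{Z1}, and a pair with minimal degrees $4$ and $5$ is given in \cite{DP}.

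The article is arranged as follows. In \S2 we recall the results on arrangements and matroids that we use. In \S3 we develop our two tools, a description of quadratic derivations by cofactors and the monotonicity of $q$ under taking $3$-connected minors. Theorems \ref{main} and \ref{formula} are proved in \S4, and the results on free arrangements in \S5. In \S6 we prove Theorem \ref{cubic} and give examples.

\section{Preliminaries}

Our general references are \cite{OT} for arrangements and \cite{Ox} for matroids. We regard a subarrangement $\B\subset\A$ as an essential arrangement with coordinate ring $\Sym(U_\B)$, and call $\dim U_\B$ its rank. It is a \textbf{localization} if it contains every $H\in\A$ with $\alpha_H\in U_\B$. Localizations of free arrangements are free (\cite{OT}, Theorem 4.37). A product is free if and only if its factors are, and its exponents are those of the factors.

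For $H\in\A$ we write
$$
\A^H:=\{L\cap H\mid L\in\A\setminus\{H\}\},\qquad e_H:=|\A|-|\A^H|.
$$
The matroid $M(\A^H)$ is the simplification of the contraction $M(\A)/H$. In every characteristic we have
\begin{equation}
D(\A)=S\theta_E\oplus D_H(\A),\qquad D_H(\A):=\{\theta\in D(\A)\mid\theta(\alpha_H)=0\}.
\label{dec}
\end{equation}
Reduction modulo $\alpha_H$ gives the Euler restriction map $\rho$.

\begin{prop}[\cite{OT}, Proposition 4.45]
For $H\in\A$, the following sequence is exact:
$$
0\rightarrow D(\A\setminus\{H\})\stackrel{\cdot\alpha_H}{\longrightarrow}D(\A)\stackrel{\rho}{\longrightarrow}D(\A^H).
$$
\label{exact}
\end{prop}

\begin{theorem}[Terao, \cite{Te1}, \cite{Te2}]
Let $\A$ be free with $\exp(\A)=(d_1,\ldots,d_\ell)$.

(1)\,\, The characteristic polynomial of $\A$ is $\prod_{i=1}^\ell(t-d_i)$.

(2)\,\, If $\A':=\A\setminus\{H\}$ is free, then so is $\A^H$. Moreover, as multisets, $\exp(\A)=\exp(\A^H)\cup\{e_H\}$ and $\exp(\A')=\exp(\A^H)\cup\{e_H-1\}$.
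\label{Terao}
\end{theorem}

The class of \textbf{inductively free} arrangements is the smallest class which contains the empty arrangements, and which contains $\A$ whenever it contains $\A\setminus\{H\}$ and $\A^H$ for some $H$ with $\exp(\A^H)\subset\exp(\A\setminus\{H\})$. When a deletion is not free, its module is described by the next result.

\begin{theorem}[Abe, \cite{A}, Theorem 1.4]
Let $\A$ be free with $\exp(\A)=(d_1,\ldots,d_\ell)$, and assume that $\A':=\A\setminus\{H\}$ is not free. Then $D(\A')$ has a minimal free resolution
$$
0\rightarrow S[-e_H]\rightarrow S[-e_H+1]\oplus\bigoplus_{i=1}^\ell S[-d_i]\rightarrow D(\A')\rightarrow0 .
$$
\label{POG}
\end{theorem}

Arrangements of rank at most two are \textbf{supersolvable}. An arrangement $\A$ of higher rank is supersolvable if and only if it has a supersolvable localization $\B$ of rank $\ell-1$ such that the intersection of any two distinct hyperplanes of $\A\setminus\B$ lies in a hyperplane of $\B$ (\cite{BEZ}, Theorem 4.3). So attaching a triangle preserves supersolvability, and so does taking products. By a theorem of Stanley, a graphic arrangement is free if and only if the graph is chordal (see \cite{ER}).

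Next we collect the results on matroids. We write $F_7$ for the Fano matroid, $U_{2,4}$ for the four-point line, and $M^*(G)$ for the dual of the graphic matroid $M(G)$.

\begin{theorem}[Tutte, Brylawski--Lucas, see \cite{Ox}]
(1)\,\, A matroid is binary if and only if it has no minor isomorphic to $U_{2,4}$.

(2)\,\, A binary matroid is graphic if and only if it has no minor isomorphic to $F_7$, $F_7^*$, $M^*(K_5)$ or $M^*(K_{3,3})$. The first two are representable only in characteristic two, and the last two are $3$-connected.

(3)\,\, A $3$-connected binary matroid with at least four elements has a minor isomorphic to $M(K_4)$.

(4)\,\, Any two representations of a binary matroid over $\K$ agree up to a linear isomorphism of their spans and a rescaling of the vectors.
\label{Tutte}
\end{theorem}

A $3$-connected matroid with at least four elements is simple, and stays connected after deleting or contracting one element. The \textbf{wheels} of rank at least three and the \textbf{whirls} of rank at least two are $3$-connected. The smallest ones are $M(K_4)$ and $U_{2,4}$. In any larger wheel or whirl, contracting a rim element and simplifying gives the next smaller one of the same kind.

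\begin{theorem}[Seymour's splitter theorem, \cite{Se}; see \cite{Ox}, Chapter 12]
Let $M$ and $N$ be $3$-connected, where $N$ is a minor of $M$ with at least four elements. If $N$ is a wheel (resp.\ a whirl), assume that $M$ has no larger wheel (resp.\ whirl) as a minor. Then there are $3$-connected matroids $M_0\simeq N,M_1,\ldots,M_n=M$ such that each $M_i$ is obtained from $M_{i+1}$ by deleting or contracting one element.
\label{splitter}
\end{theorem}

Let $M_1,M_2$ be connected matroids whose ground sets share exactly one element $p$. Their \textbf{$2$-sum} is the matroid on the union of the ground sets minus $p$ whose circuits are the circuits of $M_1$ or $M_2$ avoiding $p$, and the sets $(C_1\cup C_2)\setminus\{p\}$ for circuits $C_i\ni p$ of $M_i$. It is connected. Suppose that it is represented by vectors, and let $U_i$ be the span of those coming from $M_i$. Then $U_1\cap U_2=\K u$ for some $u\neq0$, and $M_i$ is represented by its own vectors together with $u$ in the role of $p$.

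\begin{theorem}[Cunningham--Edmonds, \cite{CE}; see \cite{Ox}, Section 8.3]
A connected matroid with at least three elements is the iterated $2$-sum, along the edges of a tree, of matroids placed at its vertices, such that
\begin{itemize}
\item[(1)] each of them is a circuit or a cocircuit with at least three elements, or is $3$-connected with at least four elements, and
\item[(2)] no two adjacent ones are both circuits or both cocircuits.
\end{itemize}
This decomposition is unique up to renaming the shared elements.
\label{CE}
\end{theorem}

\section{Cofactors and minors}

The parts of a simple matroid need not be simple, so we allow proportional vectors. A \textbf{configuration} is a finite family $\alpha=(\alpha_e)_{e\in E}$ of non-zero vectors in a finite-dimensional vector space $W$. For $F\subset E$ let $U_F$ be the span of $\{\alpha_e\}_{e\in F}$. We call $F$ connected if the matroid of these vectors is connected.

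\begin{define}
A family $(l_e)_{e\in E}$ of vectors of $W$ is a \textbf{cofactor family} for $\alpha$ if
$$
\sum_{e}c_e\alpha_el_e=0 \mbox{ in }\Sym^2W\quad\mbox{whenever}\quad\sum_ec_e\alpha_e=0\ \ (c_e\in\K).
$$
Equivalently, there is a linear map $\theta:U_E\rightarrow\Sym^2W$ with $\theta(\alpha_e)=\alpha_el_e$ for all $e$.
\end{define}

Constant families are cofactor families. For the forms of an arrangement in $W=V^*$, the map $\theta\mapsto(\theta(\alpha_H)/\alpha_H)_H$ identifies $D(\A)_2$ with the space of cofactor families, and $S_1\theta_E$ with the constant ones.

\begin{lemma}
(1)\,\, If $(l_e)$ is a cofactor family and $F\subset E$ is connected, then $l_e-l_f\in U_F$ for all $e,f\in F$.

(2)\,\, We have $D(\A)_0=0$, and $\dim D(\A)_1$ is the number of irreducible factors of $\A$.
\label{local}
\end{lemma}

\noindent
\textbf{Proof}. (1) Two distinct elements of $F$ lie in a common circuit contained in $F$. So we may assume that $F$ is a circuit, with relation $\sum_{e\in F}c_e\alpha_e=0$. Write $W=U_F\oplus W'$, and let $l_e'$ be the component of $l_e$ in $W'$. The component of $\sum c_e\alpha_el_e$ in $U_F\otimes W'$ is $\sum c_e\alpha_e\otimes l_e'$, and it vanishes. Hence $(c_e\lambda(l_e'))_{e\in F}$ is a relation on $F$ for every linear functional $\lambda$ on $W'$. It is therefore proportional to $(c_e)$. Since all $c_e\neq0$, the vector $l'_e$ does not depend on $e$.

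(2) This is well known. A derivation in $D(\A)_0$ kills every $\alpha_H$. An element of $D(\A)_1$ is the same as a family of scalars $\theta(\alpha_H)/\alpha_H$ which is constant on each circuit. \owari
\medskip

For a connected configuration, let $q(\alpha)$ be the dimension of the space of cofactor families modulo the constant ones. By Lemma \ref{local} (1) it does not depend on the ambient space $W$. It extends the invariant $q(\A)$.

The next lemma is the key observation. The sequence of Proposition \ref{exact} was used in a similar way by Abe, Dimca and Sticlaru \cite{ADS} to compare minimal degrees of derivations.

\begin{lemma}
Let $\A$ be $3$-connected with $|\A|\ge4$, and let $H\in\A$. Then $q(\A)\le q(\A\setminus\{H\})$ and $q(\A)\le q(\A^H)$.
\label{step}
\end{lemma}

\noindent
\textbf{Proof}. Both $\A':=\A\setminus\{H\}$ and $\A^H$ are irreducible, and $\A'$ has rank $\ell$. The first inequality holds because $D(\A)\subset D(\A')$.

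For the second, let $\theta\in D(\A)_2$ be such that $\rho(\theta)$ is a multiple of the Euler derivation of $H$. Then $\rho(\theta-l\theta_E)=0$ for some $l\in S_1$. By Proposition \ref{exact}, $\theta-l\theta_E=\alpha_H\theta'$ with $\theta'\in D(\A')_1$. By Lemma \ref{local} (2), $\theta'\in\K\theta_E$, so $\theta\in S_1\theta_E$. Thus $\rho$ is injective in degree two modulo multiples of the Euler derivations. \owari
\medskip

\begin{prop}
Let $\A$ be $3$-connected, and let $N$ be a $3$-connected minor of $M(\A)$ with at least four elements. Then there is an arrangement $\B$ over $\K$ with $M(\B)\simeq N$ and $q(\A)\le q(\B)$.
\label{minor}
\end{prop}

\noindent
\textbf{Proof}. If $N$ is a wheel (resp.\ a whirl), let $N'$ be the largest wheel (resp.\ whirl) which is a minor of $M(\A)$. Otherwise let $N':=N$. Apply Theorem \ref{splitter} to $M(\A)$ and $N'$. All the matroids in the resulting chain are simple, so the chain is realized by successive deletions and restrictions of $\A$. By Lemma \ref{step}, we obtain $\B'$ with $M(\B')\simeq N'$ and $q(\A)\le q(\B')$.

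If $N'\ne N$, we go on by restricting to the hyperplane of a rim element, repeatedly, until the matroid is $N$. Lemma \ref{step} applies at each of these steps as well. \owari

\section{Proofs of the classification}

By Proposition \ref{minor} and Theorem \ref{Tutte}, it is enough to understand a few small matroids. Two of them need a computation.

\begin{lemma}
Assume that $\ch\K\neq2$ and $M(\A)\simeq M^*(K_{3,3})$. Then $q(\A)=0$.
\label{K33}
\end{lemma}

\noindent
\textbf{Proof}. First consider three pairwise independent forms $\beta_j\ (j\in\Z/3\Z)$ with sum zero, and cofactors $l_j$. The condition $\sum\beta_jl_j=0$ reads $\beta_1(l_1-l_3)+\beta_2(l_2-l_3)=0$. Hence there is a scalar $r$ such that
\begin{equation}
l_j-l_{j+1}=r\beta_{j+2}\qquad(j\in\Z/3\Z).
\label{tri}
\end{equation}

By Theorem \ref{Tutte} (4), we may assume that $\A$ is defined by forms $a_{i,j}\ (i,j\in\Z/3\Z)$ whose relations are generated by the vanishing of the row sums and the column sums. Let $(l_{i,j})$ be a cofactor family. Applying (\ref{tri}) to the rows and columns, we get scalars $r_i$ and $s_j$ with
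$$
l_{i,j}-l_{i,j+1}=r_ia_{i,j+2},\qquad l_{i,j}-l_{i+1,j}=s_ja_{i+2,j}.
$$
Computing $l_{i,j}-l_{i+1,j+1}$ in two ways gives
$$
r_ia_{i,j+2}-r_{i+1}a_{i+1,j+2}-s_ja_{i+2,j}+s_{j+1}a_{i+2,j+1}=0 .
$$
These four forms are a circuit, with the relation
$$
a_{i,j+2}+a_{i+1,j+2}-a_{i+2,j}-a_{i+2,j+1}=0 .
$$
Therefore $r_i=-r_{i+1}=s_j$ for all $i,j$. Then $r_i=r_{i+3}=-r_i$, so all $r_i$ and $s_j$ vanish. Hence the family is constant. \owari
\medskip

\begin{lemma}
Assume that $\ch\K\neq2$ and $M(\A)\simeq M^*(K_5)$. Then $q(\A)=0$.
\label{K5}
\end{lemma}

\noindent
\textbf{Proof}. We may assume that $\ell=6$ and that $\A$ is defined by forms $a_{ij}=-a_{ji}$ $(1\le i\neq j\le5)$ whose relations are generated by $\sum_{j\neq i}a_{ij}=0$. For each $i$, the four forms $a_{ij}$ are a circuit. Let $U_i$ be their span, which has dimension three. Let $(l_{ij})$, with $l_{ij}=l_{ji}$, be a cofactor family.

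Take distinct $i,j,k$. The sum map $U_i\oplus U_j\oplus U_k\rightarrow V^*$ is surjective, because its image contains nine of the ten forms. So its kernel has dimension three, and it has the basis
$$
(a_{ij},-a_{ij},0),\quad(a_{ik},0,-a_{ik}),\quad(0,a_{jk},-a_{jk}).
$$
By Lemma \ref{local} (1), the triple $(l_{ij}-l_{ik},\ l_{jk}-l_{ij},\ l_{ik}-l_{jk})$ lies in this kernel. Hence $l_{ij}-l_{ik}$ is in the span of $a_{ij}$ and $a_{ik}$.

Now fix $i$, and write $l_{ij}-l_{ik}=p_{jk}a_{ij}-p_{kj}a_{ik}$ with scalars $p_{jk}$. For distinct $j,k,m\neq i$, add these equations for the pairs $(j,k)$, $(k,m)$ and $(m,j)$. Since $a_{ij},a_{ik},a_{im}$ are independent, we get $p_{jk}=p_{jm}$. So $p_j:=p_{jk}$ depends only on $j$, and $l_{ij}-p_ja_{ij}$ does not depend on $j$. The condition $\sum_ja_{ij}l_{ij}=0$ becomes $\sum_jp_ja_{ij}^2=0$.

In suitable coordinates on $U_i$ these four squares are $y_1^2,\ y_2^2,\ y_3^2$ and $(y_1+y_2+y_3)^2$. They are linearly independent since $\ch\K\ne2$. Thus all $p_j$ vanish, and $l_{ij}$ does not depend on $j$. As this holds for every $i$, the family is constant. \owari
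\medskip

\noindent
\textbf{Proof of Theorem \ref{main}}. Suppose first that $M(\A)$ is not binary. Then it has the minor $U_{2,4}$. Four lines in $\K^2$ form a free arrangement with exponents $(1,3)$, so Proposition \ref{minor} gives $q(\A)=0$.

Suppose next that $M(\A)$ is binary but not of quadratic type. Then $\ch\K\ne2$ and $M(\A)$ is not graphic. By Theorem \ref{Tutte} (2), it has a minor $M^*(K_{3,3})$ or $M^*(K_5)$. Proposition \ref{minor} and Lemmas \ref{K33} and \ref{K5} give $q(\A)=0$.

Finally, let $M(\A)$ be of quadratic type. It is binary, so it has the minor $M(K_4)$. An arrangement with this matroid is the braid arrangement, which is free with exponents $(1,2,3)$. Hence $q(\A)\le1$ by Proposition \ref{minor}. By Theorem \ref{Tutte} (4), we can choose coordinates in which every $\alpha_H$ is of the form $x_i$ or $x_i-x_j$ if $\ch\K\neq2$, and has coefficients in $\F_2$ if $\ch\K=2$. In both cases $\sum_ix_i^2\partial_{x_i}$ belongs to $D(\A)$. It is not a multiple of $\theta_E$, since $\ell\ge2$. \owari
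\medskip

To pass to the general case we show that $q$ is additive along the edges of the tree in Theorem \ref{CE}.

\begin{prop}
Let $\alpha$ be a connected configuration, and $E=E_1\sqcup E_2$ with $U_{E_1}\cap U_{E_2}=\K u$, $u\neq0$. Let $\alpha^i$ be the configuration consisting of $(\alpha_e)_{e\in E_i}$ and one more vector $\alpha_p:=u$. Assume that $\alpha^1$, $\alpha^2$ and $E_1$ are connected. Then
$$
q(\alpha)=q(\alpha^1)+q(\alpha^2).
$$
\label{sum}
\end{prop}

\noindent
\textbf{Proof}. Put $U_i:=U_{E_i}$, and let $\widetilde\alpha$ be $\alpha$ together with $\alpha_p=u$. We claim that every cofactor family $(l_e)$ for $\alpha$ extends uniquely to one for $\widetilde\alpha$. Let $\theta:U_E\rightarrow\Sym^2W$ be the associated linear map. We have to show that $u$ divides $\theta(u)$.

Since $E_1$ is connected, Lemma \ref{local} (1) allows us to subtract a constant family so that $l_e\in U_1$ for all $e\in E_1$. This does not affect the claim. Now $u\in U_1$ gives $\theta(u)\in\Sym^2U_1$, while $u\in U_2$ shows that $\theta(u)$ lies in the ideal generated by $U_2$. The kernel of $\Sym(U_1)\rightarrow\Sym(W/U_2)$ is generated by $U_1\cap U_2=\K u$. This proves the claim, so $q(\alpha)=q(\widetilde\alpha)$.

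In any linear relation on $\widetilde\alpha$, the partial sums over $E_1$ and over $E_2$ lie in $\K u$. Hence it is the sum of a relation on $\alpha^1$ and a relation on $\alpha^2$. Consequently, a cofactor family for $\widetilde\alpha$ with $l_p=0$ is the same as a pair of cofactor families for $\alpha^1$ and $\alpha^2$ with $l_p=0$. The condition $l_p=0$ selects one representative of each class modulo constant families, and the formula follows. \owari
\medskip

\noindent
\textbf{Proof of Theorem \ref{formula}}. We prove the formula for all connected configurations with at least three vectors, by induction on the number of parts.

Suppose that there is only one part. If it is a cocircuit, then all the vectors are proportional, and every cofactor family is constant. If it is a circuit of size $k$, we may take the vectors to be $y_1,\ldots,y_{k-1}$ and $y_1+\cdots+y_{k-1}$, and normalize the last cofactor to be zero. The remaining condition is $\sum_{i<k}y_il_i=0$. Its solutions are the Koszul relations, which form a space of dimension $\binom{k-1}{2}$. Otherwise Theorem \ref{main} applies.

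If there are several parts, cut the tree along an edge. This writes the matroid as the $2$-sum of $M_1$ and $M_2$ at an element $p$, and the two subtrees are the decompositions of $M_1$ and $M_2$. By Theorem \ref{CE} (2), we may assume that the part $N$ of $M_1$ containing $p$ is not a circuit. Then $N\setminus p$ is connected. The matroid $M_1\setminus p$ is obtained from $N\setminus p$ by $2$-sums with connected matroids, so it is connected too. Proposition \ref{sum} and the induction hypothesis complete the proof. \owari

\section{Free arrangements with low exponents}

\noindent
\textbf{Proof of Corollary \ref{chordal}}. Since $\A$ is irreducible, $1$ occurs exactly once in $\exp(\A)$, and so $2$ occurs $q(\A)$ times. Now apply Theorem \ref{main}, Theorem \ref{Tutte} (4) and Stanley's theorem on chordal graphs. \owari
\medskip

To reduce to the $3$-connected case we use the following lemma. Its first part is a special case of the modular joins of \cite{Ts}, and its second part also follows from Yuzvinsky's theorem that free arrangements are formal \cite{Y}. We include a short proof, valid over any field.

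\begin{lemma}
Let $\A=\A_1\cup\A_2$ with $\rank\A_i\ge2$ and $U_{\A_1}\cap U_{\A_2}=\K u$, $u\neq0$.

(1)\,\, Assume that $H:=\ker u$ belongs to both $\A_1$ and $\A_2$. Then $\A$ is free if and only if $\A_1$ and $\A_2$ are free. If their exponents are $(1,a_2,\ldots,a_r)$ and $(1,b_2,\ldots,b_s)$, then $\exp(\A)=(1,a_2,\ldots,a_r,b_2,\ldots,b_s)$.

(2)\,\, If $\ker u\notin\A$, then $\A$ is not free.
\label{glue}
\end{lemma}

\noindent
\textbf{Proof}. Put $R_i:=\Sym(U_{\A_i})$. A derivation of $S$ is the same as a pair of derivations $R_i\rightarrow S$ which agree on $u$. As $S$ is free over $R_i$, we obtain an exact sequence
\begin{equation}
0\rightarrow D(\A)\rightarrow\bigoplus_{i=1}^2D(\A_i)\otimes_{R_i}S\rightarrow S,
\label{MV}
\end{equation}
whose last map is $(\theta_1,\theta_2)\mapsto\theta_1(u)-\theta_2(u)$.

In case (1) it follows that $D_H(\A)=\bigoplus_iD_H(\A_i)\otimes_{R_i}S$, and (\ref{dec}) gives the statement.

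In case (2), each $\A_i$ is a localization of $\A$. Suppose that $\A$ is free. Then so are the $\A_i$. Let $I\subset S$ be the image of the last map in (\ref{MV}). It is a proper ideal because $D(\A_i)_0=0$, and (\ref{MV}) shows that $S/I$ has projective dimension at most two. On the other hand, $I$ contains $u=\theta_E(u)$. It also contains $Q(\A_i)$, since $Q(\A_i)\Der R_i\subset D(\A_i)$. Modulo $u$, the polynomials $Q(\A_1)$ and $Q(\A_2)$ are non-constant and involve disjoint sets of variables. So $I$ contains a regular sequence of length three. This is impossible, as the grade of $I$ is at most the projective dimension of $S/I$. \owari
\medskip

In the situation of Lemma \ref{glue} (1), $\A$ is called the \textbf{parallel connection} of $\A_1$ and $\A_2$ along $H$.

\begin{cor}
An irreducible free arrangement which is not $3$-connected is the parallel connection of two irreducible free arrangements, each of smaller rank and of rank at least two.
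\label{split}
\end{cor}

\noindent
\textbf{Proof}. Take a $2$-separation. Both sides have rank at least two, and by irreducibility their spans meet in a line $\K u$. Hence both ranks are smaller than $\ell$. By Lemma \ref{glue} (2), $\ker u\in\A$. Add this hyperplane to the side which does not contain it, and apply Lemma \ref{glue} (1). Each of the two arrangements has exactly one exponent $1$, so it is irreducible by Lemma \ref{local} (2). \owari
\medskip

\noindent
\textbf{Proof of Theorem \ref{ss}}. The arrangements (1)--(3) are supersolvable, and supersolvability is preserved by products and by attaching triangles. So it suffices to prove the second assertion. We show by induction on $\ell\ge2$ that an irreducible free arrangement $\A$ has the following properties.
\begin{itemize}
\item[(a)] If all its exponents are at most two, then for every $L\in\A$ it is obtained from $\{L\}$ by attaching triangles.
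\item[(b)] If exactly one exponent is larger than two, then it is obtained from one of (1)--(3) by attaching triangles.
\end{itemize}
In case (a), the first triangle is an arrangement of type (1).

Both statements are clear for $\ell=2$. Let $\ell\ge3$, and assume first that $\A$ is $3$-connected. By Corollary \ref{chordal}, at most one exponent equals $2$. So case (a) does not occur, and in case (b) we have $\ell=3$ and $q(\A)=1$. By Theorem \ref{main}, $M(\A)$ is binary of rank three. By Theorem \ref{Tutte} (3) it has at least six elements, so it is $M(K_4)$ or $F_7$. Thus $\A$ is of type (2) or (3).

If $\A$ is not $3$-connected, write it as the parallel connection of $\A_1$ and $\A_2$ along $H$ as in Corollary \ref{split}. In case (a) we may assume that $L\in\A_1$, and in case (b) that the large exponent belongs to $\A_1$. By induction $\A_1$ is built as required, and $\A_2$ is obtained from $\{H\}$ by attaching triangles. Attach the latter triangles to $\A_1$, in the same order. Each of them raises the rank by one, because $U_{\A_1}\cap U_{\A_2}=\K\alpha_H$. The result is $\A$. \owari
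\medskip

For Theorem \ref{IF} we need hyperplanes whose deletion is free.

\begin{lemma}
Let $\A$ be free and $3$-connected with $|\A|\ge4$, and let $H\in\A$. If $e_H\le3$, then $\A':=\A\setminus\{H\}$ is free. Moreover, $e_H\ge2$ for all $H\in\A$.
\label{del}
\end{lemma}

\noindent
\textbf{Proof}. Let $e_H\le3$ and suppose that $\A'$ is not free. Fix $L\in\A'$. As $\A'$ is irreducible of rank $\ell$, the module $D_L(\A')$ is zero in degrees at most one. By Theorem \ref{POG} and (\ref{dec}), its minimal generators have degrees $d_2,\ldots,d_\ell$ and $e_H-1$, where $\exp(\A)=(1,d_2,\ldots,d_\ell)$, and they satisfy a minimal relation of degree $e_H$. Hence $e_H=3$, and the relation involves only generators of degree two.

By Corollary \ref{chordal} there are at most two such generators. Since the module is torsion-free, there are exactly two, and the relation has the form $\beta_1\varphi_1=\beta_2\varphi_2$ with non-zero linear forms $\beta_1,\beta_2$. These forms are not proportional, because $\varphi_1$ and $\varphi_2$ are independent over $\K$. Therefore $\psi:=\varphi_1/\beta_2=\varphi_2/\beta_1$ is a polynomial derivation of degree one. For $H'\in\A'$, the form $\alpha_{H'}$ divides both $\beta_1\psi(\alpha_{H'})$ and $\beta_2\psi(\alpha_{H'})$, so it divides $\psi(\alpha_{H'})$. Thus $0\neq\psi\in D_L(\A')_1$, a contradiction.

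If $e_H=1$, then $\A'$ is free by the above, and has an exponent $0$ by Theorem \ref{Terao} (2). This contradicts $D(\A')_0=0$. \owari
\medskip

\begin{prop}
Let $\A$ be irreducible and free with $\ell\ge2$, and assume that all its exponents are at most three. Then $\A\setminus\{H\}$ is free for at least two hyperplanes $H\in\A$.
\label{two}
\end{prop}

\noindent
\textbf{Proof}. We use induction on $\ell$, the case $\ell=2$ being clear. Suppose that $\A$ is the parallel connection of $\A_1$ and $\A_2$ along $H_0$ as in Corollary \ref{split}. By induction, each $\A_i$ contains some $H_i\neq H_0$ with $\A_i\setminus\{H_i\}$ free. This deletion does not lower the rank, as $\A_i$ is irreducible. By Lemma \ref{glue} (1), $\A\setminus\{H_1\}$ and $\A\setminus\{H_2\}$ are free.

It remains to treat a $3$-connected $\A$ with $\ell\ge3$. Let $\exp(\A)=(1,d_2,\ldots,d_\ell)$. For each intersection $Y$ of codimension two, let $m_Y$ be the number of hyperplanes of $\A$ containing $Y$. We have $\sum_Y\binom{m_Y}{2}=\binom{|\A|}{2}$. By Theorem \ref{Terao} (1), $|\A|$ and $\sum_Y(m_Y-1)$ are the first two elementary symmetric functions of the exponents. Subtracting, we get
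$$
\sum_Y\binom{m_Y-1}{2}=\sum_{i=2}^\ell\binom{d_i}{2}\le\sum_{i=2}^\ell d_i=|\A|-1,
$$
where we used $d_i\le3$. Also $e_H-1=\sum_{Y\subset H}(m_Y-2)$, and $m(m-2)\le3\binom{m-1}{2}$ for all $m\ge2$. Hence
$$
\sum_{H\in\A}(e_H-1)=\sum_Ym_Y(m_Y-2)\le3(|\A|-1).
$$
By Lemma \ref{del}, every term on the left is at least $1$. If at most one $H$ had $e_H\le3$, the left hand side would be at least $3(|\A|-1)+1$. So at least two hyperplanes satisfy $e_H\le3$, and Lemma \ref{del} applies to them. \owari
\medskip

\noindent
\textbf{Proof of Theorem \ref{IF}}. We use induction on $|\A|$, allowing non-essential arrangements. Let $\A\neq\emptyset$. Applying Proposition \ref{two} to an irreducible factor, or deleting a factor of rank one, we find $H\in\A$ such that $\A':=\A\setminus\{H\}$ is free. By Theorem \ref{Terao} (2), $\A^H$ is free, $\exp(\A^H)\subset\exp(\A')$, and the exponents of both are at most three. Both are inductively free by induction, and hence so is $\A$. \owari

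\section{Cubic derivations and examples}

\noindent
\textbf{Proof of Theorem \ref{cubic}}. The arrangement $\A_a$ consists of the coordinate hyperplanes and eight hyperplanes of the form $x_i=cx_j$. View the latter as the edges of a graph on $\Z/4\Z$ with gains $c$. The matroid depends only on this graph and on the set of cycles whose total gain is $1$ (see \cite{Za}).

The edge $x_i=x_{i+s}$ is a step of length $s\in\{1,2\}$. A cycle lifts to a walk in $\Z$ with some displacement $4w$, and its total gain is $a^{\pm w}$. A cycle has at most four edges, and four steps of length two visit only two vertices. So $|w|\le1$. Since $a\neq1$, the total gain is $1$ exactly when $w=0$. This condition does not involve $a$.

Now let $\theta\in D(\A_a)_3$, and write $\theta(x_j)=x_jh_j$, so that $h_{j+4}=h_j$. For each $i$, the forms $x_i,x_{i+1},x_{i+2}$ and their differences define a braid arrangement of rank three contained in $\A_a$. Its module has the basis $\sum_{j=i}^{i+2}x_j^k\partial_{x_j}$ $(k=1,2,3)$. Hence there is a unique polynomial
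$$
P_i(T)=f_i+\lambda_iT+c_iT^2\qquad(f_i\in S_2,\ \lambda_i\in S_1,\ c_i\in\K)
$$
with $h_j=P_i(x_j)$ for $j=i,i+1,i+2$. By uniqueness, $P_5(T)=P_1(T/a)$. The difference $P_{i+1}-P_i$ vanishes at $x_{i+1}$ and $x_{i+2}$, so it equals $\delta_i(T-x_{i+1})(T-x_{i+2})$ with $\delta_i\in\K$. Summing up,
$$
P_1(T/a)-P_1(T)=\sum_{i=1}^4\delta_i(T-x_{i+1})(T-x_{i+2}).
$$
At $T=0$ this reads $\delta_1x_2x_3+\delta_2x_3x_4+a\delta_3x_4x_1+a^2\delta_4x_1x_2=0$. So all $\delta_i$ vanish. Then all $P_i$ are equal, and $P_1(T/a)=P_1(T)$. This forces $\lambda_1=0$ and $(a^2-1)c_1=0$. Therefore
$$
\theta=f_1\theta_E+c_1\sum_{j=1}^4x_j^3\partial_{x_j},
$$
with $c_1=0$ unless $a=-1$. Conversely, $\sum_jx_j^3\partial_{x_j}$ is tangent to all hyperplanes $x_i=0$ and $x_i=\pm x_j$, so it belongs to $D(\A_{-1})$. \owari
\medskip

\begin{example}
Let $\A$ be irreducible of rank three. The parts of rank at least two are either a single matroid of rank three, or two matroids of rank two. By Theorem \ref{formula}, $q(\A)>0$ exactly in the following cases: $M(\A)$ is the circuit of size four, or $M(K_4)$, or $F_7$, or one of two parts of rank two is a circuit. Equivalently, $\A$ has a point of multiplicity $|\A|-2$, or is the braid or the Fano arrangement. In characteristic zero this recovers the classification of \cite{To1}.
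\end{example}

\begin{example}
The matroid $M^*(K_{3,3})$ is representable over every field. By Theorem \ref{main}, an arrangement with this matroid has $q(\A)=1$ if $\ch\K=2$, and $q(\A)=0$ otherwise. So the characteristic cannot be removed from Theorem \ref{formula}.
\end{example}

\begin{example}
Let $\ch\K\neq2$. The arrangement defined by
$$
xyz(x+y)(y+z)(x+z)(x+y+z)
$$
is free with exponents $(1,3,3)$. It is not supersolvable, since a modular point would have multiplicity four, and there is no such point. So Theorem \ref{ss} fails if two exponents larger than two are allowed.

The complex arrangement defined by $(x^3-y^3)(y^3-z^3)(z^3-x^3)$ is free with exponents $(1,4,4)$, but is not inductively free (see \cite{HR}). So the bound in Theorem \ref{IF} cannot be raised.
\label{sharp}
\end{example}

In degree three our argument stops at Lemma \ref{step}: a non-trivial cubic derivation can restrict to zero on $H$, when $\A\setminus\{H\}$ has a quadratic one. By Theorem \ref{cubic}, an answer to the following question has to involve the representation and not only the matroid.

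\begin{Question}
Which arrangements with a $4$-connected matroid have a cubic logarithmic derivation that is not a multiple of $\theta_E$?
\end{Question}

\end{document}
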